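# Noise-induced diffusion of interacting particles in a random potential at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the Hubbard model in a random potential with white noise added to the site energies. We prove that density fluctuations obey the diffusion equation at every density, interaction and noise strength, in any dimension. We obtain an exact representation of the diffusion constant and explicit bounds on it. We also prove that on-site interaction can increase this constant by an arbitrarily large factor in quasi one-dimensional wires.

PACS numbers: 71.55.Jv, 72.10.Bg, 05.60.Gg

Two interacting particles (TIP) in a disordered wire are expected to be localized on a length $l_c\propto l_1^2$, far above the one-particle length $l_1$ [1]. Noise with coherence time $t_c$ removes localization and gives one particle a diffusion rate $D_1\sim l_1^2/t_c$ [2]. Borgonovi and Shepelyansky [3] combined the two effects. From scaling estimates and simulations of two kicked rotators they found the pair diffusion rate

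$$D_+\sim D_1\,(l_c/l_1)^2 .\tag{1}$$

This regime is transient, since noise also separates the particles. A lasting effect requires a finite density $\rho$. For that case they suggested $D_{\rm eff}\sim D_1\rho\,l_c^2/l_1$ and left the question open.

In this letter we treat the finite density problem rigorously. For one particle, diffusion in the presence of noise and disorder was proved by Schenker and by Fröhlich and Schenker [4], who name positive density as future work. Exact many-body results rely on closed equations for the correlations, which hold for free fermions [5] and for noisy hopping amplitudes [6]. For interacting chains, the upper bound of Han and Hartnoll [7] assumes exponential decay of non-conserved operators. The lower bound of Ampelogiannis and Doyon [8] is positive only if the quantum jumps themselves carry a current, so it vanishes for pure dephasing. The joint action of noise, disorder and interaction has also been studied with cold atoms [9] and in classical models of interaction-assisted hopping [10]. We know of no earlier proof of diffusion for the model below, or of its enhancement by interaction.

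We consider fermions on sites $r=(x,a)\in\mathbb Z^d\times\Gamma$, with the product graph structure. Here $\Gamma$ is a connected graph whose $M$ vertices are the transverse channels. A *mode* $\alpha=(r,\sigma)$ is a site with a spin, and a *bond* $\langle\alpha\beta\rangle$ joins modes of equal spin on neighbouring sites. The Hamiltonian is

$$H=-\sum_{\langle\alpha\beta\rangle}h_{\alpha\beta}+\sum_r v_r(n_{r\uparrow}+n_{r\downarrow})+U\sum_r n_{r\uparrow}n_{r\downarrow},\qquad h_{\alpha\beta}=J(c^\dagger_\alpha c_\beta+c^\dagger_\beta c_\alpha),$$

with $J>0$ and bounded i.i.d. energies $v_r$. We put $\nu^2=2\,{\rm Var}\,v_r$.

Each mode energy receives an independent white noise of intensity $\gamma=1/t_c$. Noise-averaged observables then evolve with the generator

$$\mathcal L=A-\gamma S,\qquad AO=i[H,O],\qquad SO=\tfrac12\sum_\alpha[n_\alpha,[n_\alpha,O]].$$

The product state in which each mode is occupied with probability $\rho\in(0,1)$ is stationary. Let $\mathbb E$ be the average over this state and over disorder. We write $\langle O,O'\rangle=\mathbb E\,O^\dagger O'$ and $\chi=\rho(1-\rho)$. The density fluctuation field is

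$$N_\epsilon(\varphi)=\epsilon^{d/2}\sum_\alpha\varphi(\epsilon x_\alpha)(n_\alpha-\rho).$$

**Theorem 1.** *For all $U$, $\rho$ and $\gamma>0$ there is a non-random constant $D$ such that*

$$\lim_{\epsilon\to0}\ \sup_{t\ge0}\ \big\|e^{t\mathcal L/\epsilon^2}N_\epsilon(\varphi)-N_\epsilon(e^{Dt\nabla^2}\varphi)\big\|=0\tag{2}$$

*for every $\varphi$ with smooth, compactly supported Fourier transform. The Green–Kubo integral converges to $D$ in the Abel sense. There is a positive measure $\mu$, independent of $\gamma$, with*

$$D=\int\frac{\gamma\,d\mu(\omega)}{\gamma^2+\omega^2},\qquad\int d\mu=2J^2,\qquad\int\omega^2d\mu=2J^2(\nu^2+2\chi U^2).\tag{3}$$

*In particular*

$$\frac{2J^2\gamma}{\gamma^2+\nu^2+2\chi U^2}\le D\le\frac{2J^2}{\gamma}.\tag{4}$$

By (3), $Dt_c$ increases with $t_c$ to the limit $\ell^2=\int\omega^{-2}d\mu\in(0,\infty]$. This is the exact finite density form of the law $D\sim l^2/t_c$. The next result shows that the first effect of interaction is at most linear in the density, as suggested in [3], and is governed by the TIP problem.

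**Theorem 2.** *For $U=0$, $D$ equals the one-particle constant $D_1$ at all densities. In general $|D-D_1|\le2\chi U^2D_1/\gamma^2$. As $\rho\to0$, $D=D_1+\rho D_2+o(\rho)$, where $D_2$ is determined by the dynamics of one and two particles.*

For very strong noise, (3) shows that interaction slows diffusion down. In the presence of strong disorder the opposite can happen, by an unbounded factor.

**Theorem 3.** *Let $d=1$, let $\Gamma$ be the complete graph on $M\ge2$ vertices, and fix an integer $p\ge4/\min(\rho,1-\rho)^2$. Let $v_r=Ws_r+v'_r$, where the pairs $(s_r,v'_r)$ are i.i.d., $s_r$ is uniform on $\{0,\dots,p-1\}$ and $|v'_r|\le J$. Put $l_1=(1-p^{-2})^{-M}$. If $W\ge(\gamma+J)\,l_1^2$ and $|U-W|\le J$, then*

$$\frac D{D_1}\ \ge\ \frac{\gamma^2}{\gamma^2+J^2}\,\frac{l_1^2}{CM^C},\tag{5}$$

*where $C$ depends only on $\rho$ and $p$.*

Here $l_1$ is the mean distance between the cuts of the wire that a single particle cannot cross at fixed $s$. It plays the role of the localization length. Since $M\le p^2\ln l_1$, the enhancement is at least $l_1^2$ up to logarithms, at any fixed density and noise strength. This is the factor that (1) gives for $l_c\sim l_1^2$, now obtained for true asymptotic diffusion.

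A smaller enhancement needs neither many channels nor a resonance.

**Theorem 4.** *Let $d=M=1$ and let the law of $v_r$ have no atoms. Fix $\rho$. If $\gamma$, then $|U|\ne0$, and then $J$ are chosen small enough, we have $D>D_1$.*

The proofs use several known ideas. We remove the disorder from the Fourier transform as in [4], and we grade observables by degree as in the theory of classical lattice gases [11]. Formula (3) and Lemma 3 have analogues for advection–diffusion [12], and Theorem 3 uses a path comparison argument [13]. The main step is to compress $A$ to divergence-free coherences. On that space the noise has a gap, although the full generator has none.

We first set up the space of observables. Put $\hat n_\alpha=(n_\alpha-\rho)/\sqrt\chi$ and $\hat n_Z=\prod_{\alpha\in Z}\hat n_\alpha$. Let $I=(X,Y,Z)$ be a triple of disjoint finite sets of modes, not all empty, where $X$ and $Y$ contain equally many modes of each spin. Using a translation invariant ordering of the modes, define

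$$E_I=\chi^{-|X|/2}\prod_{\alpha\in X}c^\dagger_\alpha\prod_{\alpha\in Y}c_\alpha\ \hat n_Z .$$

These monomials form an orthonormal basis of the centred observables that conserve both particle numbers. The state is a trace on such observables, so $A$ is antisymmetric. Also $SE_I=|X|E_I$.

The *degree* of $E_I$ is $|X|+|Z|$. Its *centre* $x_I$ is the mean position of its modes, with weight $1$ on $Z$ and $1/2$ on $X\cup Y$.

A monomial of degree $m$ commutes with all but $O(m)$ terms of $H$. Each remaining commutator is a sum of at most 16 monomials with bounded coefficients, and changes the degree by at most 2. By antisymmetry and the Schur test,

$$\|A\psi\|\le Cm\|\psi\|\quad\text{for $\psi$ of degree at most }m.\tag{6}$$

The constant is bounded by a numerical multiple of the coordination number times the largest coupling.

**Lemma 1.** *Let $T=T'-T''$ be defined on vectors of finite degree. Suppose that $T'$ is antisymmetric, changes the degree by at most 2 and obeys (6). Suppose that $T''\ge0$ preserves the degree and is bounded on each degree. Then $1-T$ has dense range, and the closure of $T$ generates a contraction semigroup.*

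*Proof.* Let $\psi=\sum_m\psi_m$ be orthogonal to the range, and let $\psi_{\le m}$ be its truncation. Then

$$0={\rm Re}\langle\psi,(1-T)\psi_{\le m}\rangle\ge\|\psi_{\le m}\|^2-C'm\sum_{|l-m|\le2}\|\psi_l\|^2 .$$

The last term tends to zero along a subsequence, since $\sum\|\psi_l\|^2<\infty$ and $\sum1/m=\infty$. Hence $\psi=0$. As $T$ is dissipative, the Lumer–Phillips theorem applies. ∎

This defines $e^{t\mathcal L}$. By the Trotter–Kato theorem it is the limit of the finite volume evolutions.

Simultaneous translations of $I$ and $v$ commute with $\mathcal L$. Let $\mathcal H$ be the space of families $F_I(v)$ invariant under these translations. Its norm is $\|F\|^2=\sum\mathbb E|F_I|^2$, with one term for each translation class. At wave vector $k$, such a family represents the formal sum $\sum_IF_Ie^{ik\cdot x_I}E_I$.

The Fourier transform decomposes $\mathcal L$ into operators $\mathcal L_k=A_k-\gamma S$ on $\mathcal H$. The matrix elements of $A_k$ are those of $A$ multiplied by phases. Hence (6) and Lemma 1 hold for $A_k$, and $A_k$ is strongly continuous in $k$ on each degree. We omit the index at $k=0$.

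Let $P$ project on the functions of the occupation numbers ($X=Y=\emptyset$), and let $Q=1-P$. Then $S\ge1$ on $Q\mathcal H$ and $PA_kP=0$. We put $B_k=A_kP$.

The bond current is $j_{\alpha\beta}=iJ(c^\dagger_\beta c_\alpha-c^\dagger_\alpha c_\beta)$. Let $A_{\rm d}$ be the part of $A$ due to the potential and the interaction. Let $\Delta_{\alpha\beta}$ be the change of these two energies when a particle moves from $\alpha$ to $\beta$. If $\phi$ depends only on $v$ and on occupations other than $n_\alpha,n_\beta$, direct commutation gives

$$A_{\rm d}(\phi h_{\alpha\beta})=\phi\Delta_{\alpha\beta}j_{\alpha\beta},\qquad A_{\rm d}(\phi j_{\alpha\beta})=-\phi\Delta_{\alpha\beta}h_{\alpha\beta},\qquad PA(\phi j_{\alpha\beta})=2J^2\phi\,(n_\alpha-n_\beta).\tag{7}$$

Both $\phi j_{\alpha\beta}$ and $\phi h_{\alpha\beta}$ have squared norm $2J^2\chi\,\mathbb E|\phi|^2$. Terms on different bonds are orthogonal, and $h$-terms are orthogonal to $j$-terms. Finally,

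$$B\sum_Zf_Z\hat n_Z=\chi^{-1/2}\sum_{\langle\alpha\beta\rangle}\ \sum_{Z\not\ni\alpha,\beta}(f_{Z\cup\beta}-f_{Z\cup\alpha})\,j_{\alpha\beta}\,\hat n_Z .\tag{8}$$

**Lemma 2.** *$B_k$ preserves the degree, and on each degree it is differentiable in $k$ in operator norm. The kernel of $B$ in $P\mathcal H$ is spanned by the two sums $\sum_r\hat n_{r\sigma}$.*

*Proof.* Each matrix element in (8) preserves the degree and moves the centre by at most $1/2$. This gives the first claim.

If $Bf=0$, then $f_Z$ does not change when an element of $Z$ moves to a vacant neighbour. So $f_Z$ depends on $Z$ only through its numbers of up and down modes. For $|Z|\ge2$ infinitely many translation classes share these numbers, and square summability forces $f_Z=0$. For $|Z|=1$, $f_Z$ is a translation invariant function of $v$, hence constant. ∎

The divergence-free coherences form the space

$$\mathcal K=Q\mathcal H\ominus\overline{{\rm Ran}\,B}.$$

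A vector $g\in Q\mathcal H$ of finite degree lies in $\mathcal K$ exactly when $PAg=-B^*g$ vanishes. By (8), the projection $\Pi$ on $\mathcal K$ commutes with $S$ and with the degree. On $\mathcal K$ we define

$$iK=S^{-1/2}\,\Pi A\,S^{-1/2}.$$

Lemma 1, applied to $\pm iK$, shows that $K$ is essentially self-adjoint on vectors of finite degree. It does not depend on $\gamma$.

*Proof of Theorem 1.* Fix a unit vector $\kappa\in\mathbb R^d$. With $\mathcal N=(2M\chi)^{-1/2}$, put

$$\mathsf n=\mathcal N\sum_\alpha(n_\alpha-\rho),\qquad\mathsf j=\mathcal N\sum_{\langle\alpha\beta\rangle}\kappa\cdot(x_\beta-x_\alpha)\,j_{\alpha\beta}.$$

Then $\|\mathsf n\|=1$, $\|\mathsf j\|^2=2J^2$ and $B_{\epsilon\kappa}\mathsf n=i\epsilon\,\mathsf j+o(\epsilon)$.

The total current commutes with the hopping term, so $A\mathsf j=A_{\rm d}\mathsf j$. By (7) this is a sum of $h$-terms. Hence both $\mathsf j$ and $A\mathsf j$ lie in $\mathcal K$, both are fixed by $S$, and

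$$\|K\mathsf j\|^2=2J^2\,\mathbb E\Delta^2=2J^2(\nu^2+2\chi U^2).$$

Let $\mu$ be the spectral measure of $K$ in the vector $\mathsf j$. The map $O\mapsto O^\dagger$ is antiunitary, fixes $\mathsf j$ and anticommutes with $K$, so $\mu$ is even. Therefore

$$D:=\langle\mathsf j,(\gamma-iK)^{-1}\mathsf j\rangle$$

satisfies (3). Jensen's inequality gives (4). Being a quadratic form in $\kappa$ with cubic symmetry, $D$ does not depend on the unit vector $\kappa$.

To prove (2), let $k=\epsilon\kappa$ and $u=\epsilon^2(\epsilon^2-\mathcal L_k)^{-1}\mathsf n$. Write $u=f+\epsilon g$ with $f=Pu$. The identity ${\rm Re}\langle\psi,\mathcal L_k\psi\rangle=-\gamma\|S^{1/2}\psi\|^2$ extends to the domain of $\mathcal L_k$ by closure. It gives

$$\|u\|^2+\gamma\|S^{1/2}g\|^2={\rm Re}\langle u,\mathsf n\rangle\le1 .\tag{9}$$

So along a subsequence of any sequence $\epsilon\to0$ we have weak limits $f\rightharpoonup f_0$, $g\rightharpoonup g_0$ and $S^{1/2}g\rightharpoonup y=S^{1/2}g_0$. Testing the equation for $u$ with vectors $\psi$ of finite degree gives

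$$\langle B_k\psi,g\rangle=\epsilon\langle\psi,\mathsf n-f\rangle\qquad(\psi\in P\mathcal H),\tag{10}$$

$$\langle(\epsilon^2+\gamma S+A_k)\psi,g\rangle=\epsilon^{-1}\langle B_k^*\psi,f\rangle\qquad(\psi\in Q\mathcal H).\tag{11}$$

We pass to the limit in four ways.

1. Equation (10) gives $g_0\in\mathcal K$.
2. Equation (11), multiplied by $\epsilon$, gives $Bf_0=0$ in each degree. Since $u$ is even under exchange of the spins, Lemma 2 gives $f_0=b\,\mathsf n$ for a number $b$.
3. For $\psi\in\mathcal K$ we have $B^*\psi=0$. By norm differentiability, the right side of (11) tends to $\langle\psi,\partial_\epsilon B_{\epsilon\kappa}|_{0}f_0\rangle=ib\langle\psi,\mathsf j\rangle$. Replacing $\psi$ by $S^{-1/2}\psi$, we get $\langle(\gamma+iK)\psi,y\rangle=ib\langle\psi,\mathsf j\rangle$. These $\psi$ form a core for $K$, so $y=ib(\gamma-iK)^{-1}\mathsf j$.
4. Equation (10) with $\psi=\mathsf n$, divided by $\epsilon$, gives $\langle i\mathsf j,g_0\rangle=1-b$. By step 3 the left side is $bD$.

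Thus $b=1/(1+D)$ for every subsequence, and $\gamma\|y\|^2=b^2D$. Now (9) and weak lower semicontinuity give $\limsup\|u\|^2\le b-b^2D=b^2$. Hence $u\to\mathsf n/(1+D)$ in norm, and

$$(\epsilon^{-2}\mathcal L_k+D)u=(1+D)u-\mathsf n\to0 .$$

By Duhamel's formula, $\|e^{t\mathcal L_k/\epsilon^2}u-e^{-Dt}u\|\le\|(1+D)u-\mathsf n\|/D$ for all $t\ge0$. Therefore

$$\sup_{t\ge0}\|e^{t\mathcal L_k}\mathsf n-e^{-D|k|^2t}\mathsf n\|\to0$$

as $k\to0$ along any ray. Plancherel's identity and dominated convergence give (2).

The Abel-regularized Green–Kubo integral is $\langle\mathsf j,u\rangle$ with $u=(\lambda-\mathcal L_0)^{-1}\mathsf j$. Here

$$\lambda\|u\|^2+\gamma\|S^{1/2}u\|^2\le\|\mathsf j\|\,\|S^{1/2}u\|.$$

So $S^{1/2}u$ stays bounded and $\lambda u\to0$ as $\lambda\to0$. Testing against $P\mathcal H$ and $\mathcal K$, as in steps 1 and 3, shows that $S^{1/2}u\rightharpoonup(\gamma-iK)^{-1}\mathsf j$. Hence $\langle\mathsf j,u\rangle\to D$. ∎

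*Proof of Theorem 2.* We identify the spaces $\mathcal H$ for different $\rho$ through the basis $E_I$. Then $S$, $B$, $\Pi$ and $\mathsf j$ do not depend on $\rho$.

Write $A=A_{\rm f}+V$, where $V$ is due to the interaction. The $E_I$ are Wick-ordered products, so the free part $A_{\rm f}$ preserves the degree and does not depend on $\rho$. In degree one, $A_{\rm f}-\gamma S$ is the one-particle generator. This proves the first claim.

The vectors $\psi_\pm=(\gamma\mp\Pi A_{\rm f})^{-1}\mathsf j\in\mathcal K$ have degree one, and $\gamma\|\psi_\pm\|^2=D_1$. We have

$$V\,c^\dagger_{r\sigma}c_{r'\sigma}=iU\sqrt\chi\,(\hat n_{r\bar\sigma}-\hat n_{r'\bar\sigma})\,c^\dagger_{r\sigma}c_{r'\sigma},$$

where $\bar\sigma$ is the opposite spin. So $V\psi_\pm$ has degree two and squared norm $2\chi U^2D_1/\gamma$.

Let $R=S^{-1/2}(\gamma-iK)^{-1}S^{-1/2}$, so that $D=\langle\mathsf j,R\mathsf j\rangle$ and $\|R\|\le1/\gamma$. The resolvent identity gives

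$$R\mathsf j=\psi_++R\Pi V\psi_+,\qquad R^*\mathsf j=\psi_--R^*\Pi V\psi_- .$$

Different degrees are orthogonal, so

$$D-D_1=-\langle\Pi V\psi_-,\,R\,\Pi V\psi_+\rangle .\tag{12}$$

This gives the stated bound.

The matrix of $V$ depends on $\rho$ only through the products $n=\rho+\sqrt\chi\,\hat n$ and $n\hat n=\sqrt\chi+(1-\rho)\hat n$. As $\rho\to0$, $A$ therefore converges on each degree to an operator that preserves the degree. In degree two this limit is the commutator with the TIP Hamiltonian, acting on the kernels $|X\cup Z\rangle\langle Y\cup Z|$.

Convergence on a common core implies that $R$ converges strongly. The vectors $V\psi_\pm/\sqrt\chi$ do not depend on $\rho$. So (12), divided by $\rho$, has a limit $D_2$ that involves degrees one and two only. ∎

The enhancement is proved with trial vectors.

**Lemma 3.** *Let $g,w\in\mathcal K$ have finite degree, with $Sg=g\neq0$ and $Sw=w$. Then*

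$$\frac{\gamma\,|\langle\mathsf j,g\rangle|^2}{\gamma^2\|g\|^2+\|Ag\|^2}\ \le\ D\ \le\ \gamma\|w\|^2+\frac1\gamma\|\Pi(\mathsf j-Aw)\|^2 .\tag{13}$$

*Proof.* By (3), $D=\gamma\|G\mathsf j\|^2$ with $G=(\gamma^2+K^2)^{-1/2}$. The lower bound follows from the Cauchy–Schwarz inequality and $\|Kg\|\le\|Ag\|$.

For the upper bound, write $\mathsf j=z+iKw$ with $z=S^{-1/2}\Pi(\mathsf j-Aw)$. The row operator $(\gamma G,\,iKG)$ is a contraction. Applying it to $(z/\gamma,\,w)$ gives $\|G\mathsf j\|^2\le\|z\|^2/\gamma^2+\|w\|^2$. ∎

*Proof of Theorem 3.* We call the sites with a given $x$ a *layer*. Constants $C$ depend only on $\rho$ and $p$ and may change from line to line.

We begin with $U=0$. For a mode $\alpha$ in layer $x$, let $F_\alpha$ be the largest $x'\le x$ such that no channel has the value $s_\alpha$ in both layers $x'-1$ and $x'$. For a fixed value of $s$ this event has probability $1/l_1$. The events for $x'$ of equal parity are independent. Summing over the $p$ values gives $\mathbb E(x_\alpha-F_\alpha)^2\le Cl_1^2$.

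On every bond with $s_\alpha=s_\beta$ we have $F_\alpha=F_\beta$. Take

$$w=\mathcal N\sum_{\langle\alpha\beta\rangle:\,s_\alpha\ne s_\beta}\frac{F_\beta-F_\alpha}{W(s_\beta-s_\alpha)}\,h_{\alpha\beta}\in\mathcal K,\qquad\|w\|^2\le CM\frac{J^2l_1^2}{W^2}.$$

By (7), the potential $Ws$ contributes $\mathcal N\sum(F_\beta-F_\alpha)j_{\alpha\beta}$ to $Aw$. By (8), this differs from $\mathsf j$ by $B\,\mathcal N\sum_\alpha(x_\alpha-F_\alpha)(n_\alpha-\rho)$, which $\Pi$ annihilates. The hopping and $v'$ contribute a vector of norm at most $CMJ\|w\|$. So (13) gives

$$D_1\le CM^3\,\frac{\gamma^2+J^2}{\gamma}\,\frac{J^2l_1^2}{W^2}.\tag{14}$$

For the interacting system, let

$$H_W=W\sum_r\big[s_r(n_{r\uparrow}+n_{r\downarrow})+n_{r\uparrow}n_{r\downarrow}\big].$$

A hop of one particle along a bond is *resonant* if it conserves $H_W$. A site is *open* if $s_r+n_{r\downarrow}=1$. Two operations can be carried out by resonant hops.

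(a) The up-spin occupations of two neighbouring open sites can be exchanged. This takes at most one hop.

(b) The full states of two sites in one layer with equal $s$ can be swapped. If exactly one of them is singly occupied, this is one resonant hop. Otherwise it takes three such swaps, using a third site with the same $s$ in that layer. The third site must be singly occupied if the two sites are not, and vice versa.

Let $\alpha_x$ be the up mode of the first open site of layer $x$, or of its first site if none is open. It depends only on $s$ and on the down spins in that layer.

Consider the window formed by layers $x$ and $x+1$. Call it *good* if the following two conditions hold.

- Some channel $a$ has $s\in\{0,1\}$ in both layers.
- In each layer, and for each $s\in\{0,1\}$, each of the four site states occurs at least twice among the sites with that value.

The first condition fails with probability $(1-4p^{-2})^M\le l_1^{-4}$. A site has a prescribed value and state with probability at least $\min(\rho,1-\rho)^2/p\ge4p^{-2}$. Hence

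$$\mathbb P(\text{bad})\le l_1^{-4}+16(M+1)(1-4p^{-2})^{M-1}\le CM\,l_1^{-4}.\tag{15}$$

Let $\eta$ be a configuration of the window with $\alpha_x$ occupied and $\alpha_{x+1}$ empty. We choose, by a fixed rule, a path of hops whose net effect is to exchange these two occupations. If the window is bad, we use at most three exchanges along bonds. If it is good, we proceed as follows.

1. In layer $x$, pick an open site $r$ with $s_r=s_{(x,a)}$. Apply (a) to $r$ and the site of $\alpha_x$. Then apply (b) to $r$ and $(x,a)$.
2. Do the same in layer $x+1$.
3. The sites $(x,a)$ and $(x+1,a)$ are now open and carry the original occupations of $\alpha_x$ and $\alpha_{x+1}$. Apply (a) to them.
4. Undo the permutations of modes made in steps 1 and 2, in reverse order.

Among the sites of one layer with a given $s\in\{0,1\}$, at least four are initially singly occupied and at least four are not. Apart from swaps, at most three of their states are altered. So the third site needed in (b) always exists. The path has at most 17 hops, all of them resonant.

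For a hop $e:\zeta\to\zeta'$ that moves a particle from $\alpha$ to $\beta$, put $j_e=\mathbf 1_e\,j_{\alpha\beta}$. Here $\mathbf 1_e$ is the indicator that all other modes of the window agree with $\zeta$. Define

$$g=\mathcal N\sum_xg_x,\qquad g_x=\sum_\eta\ \sum_{e\in{\rm path}(\eta)}j_e .$$

By (7), $PAj_e=2J^2(\mathbf 1_\zeta-\mathbf 1_{\zeta'})$. Summing along the paths and then over $\eta$ gives

$$PAg_x=2J^2(n_{\alpha_x}-n_{\alpha_{x+1}}).$$

This telescopes in $x$, so $g\in\mathcal K$. Also $Sg=g$, and $g$ has degree at most $4M$.

Let $\pi(\eta)$ be the equilibrium probability of $\eta$. It is constant along each path, and for fixed $v$ we have $\|j_e\|^2=2J^2\pi(\eta)$. The net displacement along each path is one, and $\sum_\eta\pi(\eta)=\chi$. Therefore

$$\langle\mathsf j,g\rangle=2J^2\chi\,\mathcal N^2=J^2/M .$$

The $j_e$ for different hops are orthogonal, except that a reversed hop gives $-j_e$. Every configuration on a path differs from its starting point in at most 34 modes. So a given hop is used at most $CM^{34}$ times. Windows that do not overlap give orthogonal terms. The Cauchy–Schwarz inequality now yields

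$$\|g\|^2\le CM^CJ^2,\qquad\|[H_W,g]\|^2\le CM^CJ^2W^2\,\mathbb P(\text{bad}).$$

The second bound holds because, by (7), resonant hops do not contribute and every hop changes $H_W$ by at most $pW$.

All couplings in $H-H_W$ are at most $J$, so (6) gives $\|[H-H_W,g]\|\le CM^2J\|g\|$. By (13) and (15),

$$D\ge\frac{\gamma J^2}{CM^C(\gamma^2+J^2+W^2l_1^{-4})}.\tag{16}$$

For $W\ge(\gamma+J)l_1^2$, dividing (16) by (14) gives (5). ∎

*Proof of Theorem 4.* Put $\delta_x=v_{x+1}-v_x$ and $q_{x\sigma}=n_{x\sigma}-n_{x+1,\sigma}$. We label the bond from $x$ to $x+1$ with spin $\sigma$ by $x\sigma$. On this bond $\Delta=\delta_x-Uq_{x\bar\sigma}$. For the trial vectors below, the hopping part of $A$ contributes $O(J^2)$ in norm, which is negligible as $J\to0$.

For $U=0$ take $w=\mathcal N\sum\delta_xh_{x\sigma}/(\gamma^2+\nu^2)$. By the mean ergodic theorem, $\delta_x^2-\nu^2$ is an $L^2$ limit of lattice gradients of stationary sequences. So (7) and (8) give

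$$\Pi(\mathsf j-A_{\rm d}w)=\frac{\gamma^2}{\gamma^2+\nu^2}\,\mathsf j .$$

By (13),

$$\limsup_{J\to0}\frac{D_1}{2J^2}\le\frac\gamma{\gamma^2+\nu^2}.\tag{17}$$

For $U\ne0$ take $g=\mathcal N\sum\phi_{x\sigma}j_{x\sigma}$, with

$$\phi_{x\sigma}=1+U(\theta_xq_{x-1,\bar\sigma}-\theta_{x+1}q_{x+1,\bar\sigma}),\qquad\theta_x=\frac{\delta_{x-1}-\delta_x}{2\gamma^2+\delta_{x-1}^2+\delta_x^2}.$$

The sum $\sum_{x,\sigma}\phi_{x\sigma}q_{x\sigma}$ telescopes, so $g\in\mathcal K$. Since $\mathbb E\phi=1$, (7) and (13) give

$$\liminf_{J\to0}\frac D{2J^2}\ge\frac{\gamma}{\mathbb E[\phi^2(\gamma^2+\Delta^2)]}.\tag{18}$$

The $q_x$ of one spin have mean zero and variance $2\chi$. Their covariance is $-\chi$ at distance one and zero beyond. Expanding in $U$ and using translation invariance, we find

$$\mathbb E[\phi^2(\gamma^2+\Delta^2)]=\gamma^2+\nu^2+2\chi U^2(1-\Theta)+O(U^3),\qquad\Theta=\mathbb E\frac{(\delta_1-\delta_0)^2}{2\gamma^2+\delta_0^2+\delta_1^2}.$$

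Comparing (17) and (18), it suffices to show that $\Theta>1$ for small $\gamma$. As $\gamma\to0$,

$$\Theta\to1-2\,\mathbb E\,\frac{\delta_0\delta_1}{\delta_0^2+\delta_1^2}.$$

Condition on the unordered values $v_0,v_1,v_2$, which are almost surely distinct. Let $\xi\in(0,1]$ be the ratio of their smaller gap to their larger gap. The function $\Phi(\xi)=\xi/(1+\xi^2)$ increases on $[0,1]$, and $\Phi(\xi/2)\ge\Phi(\xi)/2$. The average of $\delta_0\delta_1/(\delta_0^2+\delta_1^2)$ over the six orderings is

$$\frac13\Big[\Phi(\xi)-\Phi\Big(\frac\xi{1+\xi}\Big)-\Phi\Big(\frac1{1+\xi}\Big)\Big]\le\frac13\Big[\frac{\Phi(\xi)}2-\Phi\Big(\frac12\Big)\Big]\le-\frac1{20}.$$

So the limit of $\Theta$ is at least $11/10$. ∎

Physically, site noise models a hot phonon bath. Our results show that such a bath makes the interacting disordered system diffusive, however weak the coupling. They also show that the enhancement proposed in [3] can survive at finite density and for arbitrarily long times. The proof of (2) uses only that the interaction is a spin-symmetric function of the occupation numbers with finite range. It therefore also applies to spinless fermions with nearest-neighbour interaction, that is, to the random-field XXZ chain.

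Several questions remain open. Our noise acts independently on each mode, whereas in [3] it modulates a common kick strength, and we have not derived (1) at weak disorder. Theorem 3 concerns strong disorder with $U$ close to $W$. Its constants are poor, and its bound is not uniform as $\gamma\to0$ at fixed $M$. Theorem 1 describes fluctuations around equilibrium and not the nonlinear diffusion equation. Finally, we do not know when $\ell$ is finite for $U\neq0$, a question tied to many-body localization.
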